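# DUALITY SYMMETRY IN THE INTERACTING SCHWARZ-SEN MODEL TO ALL LOOP ORDERS

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Schwarz-Sen action of any self-dual nonlinear electrodynamics with a weak-field expansion, Born-Infeld theory included, is quantized to all orders of perturbation theory. In any renormalization scheme, local counterterms make it equivalent to the covariant single-potential theory, and the common quantum theory is both Lorentz and duality invariant. Compact duality groups therefore have no perturbative anomaly in Minkowski space, and the Born-Infeld scattering operator conserves helicity at every loop order. The full one-particle irreducible action is also shown to obey the Gaillard-Zumino identity.

## I. Introduction

The sourceless Maxwell equations are invariant under Lorentz transformations and under duality rotations, yet the simplest actions display only one of these symmetries. The single-potential action is manifestly covariant. The two-potential action of Deser and Teitelboim [1] and Schwarz and Sen [2] is manifestly duality symmetric, and its covariant completion needs an auxiliary field [3]. For the free field the choice is immaterial. Girotti and collaborators [4] showed that the quantized Schwarz-Sen model is relativistically invariant and has the same generating functional as Maxwell theory.

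Many nonlinear theories also possess both symmetries classically [5]. They are parametrized by an invariant function of an auxiliary tensor [6], they admit higher-derivative extensions [7], and their tree amplitudes conserve helicity [8,9]. Loops require subtractions, however, and a subtraction that respects the manifest symmetry of an action may spoil the hidden one.

Duality has been studied in the quantized non-covariant formulation of supergravity [10]. Roiban and Tseytlin [11] stressed that Lorentz invariance is then the point at issue. They argued for it in models quadratic in the dualized fields, and asked whether the effective action itself is self-dual. Novotný [9], and recently Bispo and Fichet [12], absorbed the contact part of the photon propagator into the vertices and obtained covariant rules that conserve helicity graph by graph. At loop level this argument presupposes a renormalization that respects those rules.

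In dimensional regularization the one-loop Born-Infeld amplitudes do violate helicity conservation [13]. Elvang, Hadjiantonis, Jones and Paranjape [14] removed the violation by local counterterms in the all-plus and one-minus sectors, and conjectured that this can be done in every one-loop sector. They posed the general problem of quantizing with both symmetries intact. At two loops the cancellation has been examined for four photons [15].

Here we solve that problem, and extend the equivalence of Ref. [4] to interacting theories, at all loop orders and for any number of photons. We allow $N$ gauge fields, any closed duality group $K\subset U(N)$, and derivative interactions. We use causal perturbation theory [16–18], in which the coupling is switched off outside an arbitrary bounded region.

Section II quantizes the interacting Schwarz-Sen model. In Section III auxiliary potentials turn duality into an ordinary internal symmetry, which gives a renormalization respecting both invariances. Section IV proves the equivalence for the scattering operator, the Green functions, the Heisenberg fields and the effective action. We conclude in Section V.

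## II. Quantization of the Interacting Schwarz-Sen Model

Let $\phi=(\phi_e,\phi_m)$ be a pair of three-vector fields, each with a suppressed index taking $N$ values. We put $\Box=\partial_t^2-\nabla^2$, $\rho=\nabla\times$, and

$$
\langle\phi,\psi\rangle=\int d^4x\,(\phi_e\cdot\psi_e+\phi_m\cdot\psi_m),\qquad
\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
J=\begin{pmatrix}0&1\\-1&0\end{pmatrix}. \tag{1}
$$

The proper orthochronous Lorentz group acts on $\phi$ as on $(E,B)$. It commutes with $J$ and preserves the quadratic form $\sigma$. An element $\alpha+i\beta$ of $K$, with $\alpha,\beta$ real matrices, acts as the orthogonal matrix $k=\alpha+\beta J$. The two group actions commute.

The interacting Schwarz-Sen action is

$$
S_S=\frac12\int d^4x\,\big(\epsilon_{ab}B^a\cdot\dot A^b-B^a\cdot B^a\big)+I[\phi],\qquad B^a=\rho A^a,\quad \phi=(B^2,B^1)\equiv(D,B). \tag{2}
$$

Its equations of motion are $(\partial_t-J\rho)\phi=-J\rho\,I'$, where $I'=\delta I/\delta\phi$. Since $\rho^3=-\nabla^2\rho$, we have

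$$
(\partial_t-J\rho)(\rho^2-J\rho\,\partial_t)=-J\rho\,\Box . \tag{3}
$$

The Feynman rules therefore consist of the vertices $I$ and the propagator $-i\hbar\Delta_S$, and the free Wightman function is $\hbar w$, with

$$
\Delta_S=(\rho^2-J\rho\,\partial_t)\,\Box_F^{-1},\qquad w=(\rho^2-J\rho\,\partial_t)\,D^+ . \tag{4}
$$

Here $\Box_F^{-1}$ and $D^+$ are the Feynman Green function and the Wightman function of a massless scalar. Both kernels in (4) are invariant under rotations and $K$, and $\Delta_S$ is symmetric. The free Fock space is that of Ref. [4].

We replace the coupling constant by a real test function $g(x)$ of compact support, which transforms as a scalar. All quantities are formal series in $g$, and "order $n$" means degree $n$ in $g$. The argument $\phi$ of a functional is an arbitrary smooth function, subject to no constraint.

A *local interaction* is a series $I=\sum_{n\ge1}I_n$ in which $I_n$ is the integral of a real polynomial of order $n$, with constant coefficients, in $\hbar$, $g$, $\phi$ and their derivatives. If $I_n$ is invariant under any of our groups, its density can be chosen invariant, because their finite-dimensional representations are completely reducible.

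We first describe tree graphs. Let $I$ be a series of polynomial functionals without zeroth-order term, not necessarily local, such that $I'[\phi]$ is a test function for every $\phi$. Let $C$ be a constant symmetric matrix plus a multiple of $\Delta_S$. The sum of connected trees with vertices $I$ and lines $C$ is

$$
(\mathcal T_CI)[\phi]=I[\phi+CY]-\tfrac12\langle Y,CY\rangle,\qquad Y=I'[\phi+CY], \tag{5}
$$

where the second equation determines $Y$ uniquely by iteration. This operation satisfies

$$
(\mathcal T_CI)'=Y,\qquad \mathcal T_{C_1}\mathcal T_{C_2}=\mathcal T_{C_1+C_2}. \tag{6}
$$

The first identity holds because the terms in $\delta Y$ cancel when (5) is varied. It implies that the $Y$ entering $\mathcal T_{C_1}(\mathcal T_{C_2}I)$ solves $Y=I'[\phi+C_1Y+C_2Y]$, and substitution in (5) gives the second identity.

Thus $\mathcal T_C$ has inverse $\mathcal T_{-C}$. It commutes with every linear transformation of the fields that preserves $C$. When $C$ is a real constant matrix, it preserves locality and reality, and it is additive on interactions with disjoint supports.

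Renormalized graphs are finite sums of functionals

$$
\int d^4x_1\cdots d^4x_n\;t(x_1-x_n,\dots,x_{n-1}-x_n)\prod_{i=1}^n f_i(x_i)\,Q_i(x_i), \tag{7}
$$

where $t$ is a distribution, the $f_i$ are test functions, and the $Q_i$ are polynomials in $\phi$ and its derivatives. The $\phi$-derivative of (7) is a test function, since $t$ enters it through a convolution with test functions.

Substituting the free field for $\phi$ and normal ordering turns (7) into a Fock space operator. The operator product then corresponds to the product $\star$ given by Wick's theorem with contraction $\hbar w$, and the adjoint corresponds to complex conjugation [16,18].

A *scheme* for a propagator $\Delta$ is a sequence of symmetric multilinear maps $T_n$ on local functionals $\int fP$, with $T_1$ the identity, such that

$$
\mathcal S(I)=1+\sum_{n\ge1}\frac{i^n}{\hbar^n n!}\,T_n(I,\dots,I) \tag{8}
$$

has the usual properties of a renormalized scattering operator:

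- **(R1)** $\mathcal S(I+\tilde I)=\mathcal S(I)\star\mathcal S(\tilde I)$ if the support of $I$ does not meet the causal past of the support of $\tilde I$.
- **(R2)** $\mathcal S(I)^*\star\mathcal S(I)=1$ for real $I$.
- **(R3)** $T_n$ commutes with shifts of $\phi$, and $T_n(\int f_1P_1,\dots,\int f_nP_n)$ is a finite sum of terms (7) whose $t$ and $Q_i$ depend only on the $P_i$.
- **(R4)** $(\hbar/i)\log\mathcal S(I)=\mathcal T_\Delta I+O(\hbar)$, where the logarithm refers to the pointwise product.

A *Schwarz-Sen scheme* $\mathcal S_S$ is a scheme for $\Delta_S$ that commutes with rotations and $K$. One will be constructed in Section III.

For a local interaction $I$ and any scheme, the series $\Sigma(g)=\mathcal S(I)=1+\sum_n\Sigma_n$ has four properties.

1. Each $\Sigma_n$ is a finite sum of terms (7) with all $f_i=g$. This follows from (R3) by inserting delta functions and integrating by parts.
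2. $\Sigma(g+\tilde g)=\Sigma(g)\star\Sigma(\tilde g)$ when the supports are placed as in (R1).
3. $\Sigma^*\star\Sigma=1$.
4. $U=(\hbar/i)\log\Sigma$ contains no negative powers of $\hbar$.

We call any series with these properties *causal*. The definition involves $w$ but not the propagator, and this is what will let us compare different Feynman rules.

The rest of this Section shows that every causal series comes from exactly one local interaction. The method is the locality argument of Popineau and Stora [19,17]. Suppose that two causal series $\Sigma$ and $\tilde\Sigma$ agree through order $n-1$. We claim that

$$
\frac{\hbar}{i}\,(\Sigma_n-\tilde\Sigma_n)=U_n-\tilde U_n\quad\text{is a local interaction of order } n. \tag{9}
$$

The equality holds because the lower orders cancel in the logarithm, and it excludes negative powers of $\hbar$. Property 3 expresses $\Sigma_n+\Sigma_n^*$ through lower orders, so (9) is real.

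To prove locality, take the part of (9) of degree $m$ in $\phi$ and polarize it in $g$ and $\phi$. By property 1, its kernel $d(x_1,\dots,x_n;y_1,\dots,y_m)$ is a translation invariant distribution, and on its support each field point $y_j$ equals some coupling point $x_i$.

If the $x_i$ do not all coincide, a spacelike hyperplane divides them into a later set of $r$ points and an earlier set of $n-r$ points, with $0<r<n$. For test functions $g_i$ supported near these points, property 2 gives the polarized $\Sigma_n$ as $\Sigma_r\star\Sigma_{n-r}$. The same expression results for $\tilde\Sigma_n$, so $d$ vanishes there.

Hence $d$ is supported where all its arguments coincide. Being translation invariant, it is a finite combination of derivatives of delta functions with constant coefficients. This proves (9).

Now fix a scheme and a causal series $\Sigma$. Suppose that $\mathcal S(I_1+\dots+I_{n-1})$ agrees with $\Sigma$ through order $n-1$. Adding $I_n$ leaves those orders unchanged and adds $(i/\hbar)I_n$ at order $n$. By (9), exactly one local $I_n$ extends the agreement. Therefore, in every scheme,

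$$
I\longmapsto\mathcal S(I)\quad\text{is a bijection from local interactions onto causal series.} \tag{10}
$$

By uniqueness, if the scheme commutes with one of our groups, then $I$ is invariant under that group exactly when $\Sigma$ is. By (R4) and (6), the classical part of $I$ is

$$
I|_{\hbar=0}=\mathcal T_{-\Delta}\big(U|_{\hbar=0}\big). \tag{11}
$$

## III. Duality Transformations for Nonlinear Maxwell Theory

The covariant action is

$$
S_M=\frac12\int d^4x\,(E^2-B^2)+I[F],\qquad F=(E,B)=(-\dot A-\nabla A_0,\ \rho A). \tag{12}
$$

Differentiating the Feynman gauge propagator, and using $\rho^2=\nabla\,\mathrm{div}-\nabla^2$, we find that $F$ propagates with

$$
\Delta_M=\begin{pmatrix}\nabla\,\mathrm{div}-\partial_t^2&-\rho\,\partial_t\\ \rho\,\partial_t&\rho^2\end{pmatrix}\Box_F^{-1}=\Delta_S-\tfrac12(1+\sigma). \tag{13}
$$

Since $\Box D^+=0$, the Wightman function of $F$ is again $\hbar w$. Thus $w$ and $\star$ are invariant under both the Lorentz group and $K$. A *Maxwell scheme* $\mathcal S_M$ is a scheme for $\Delta_M$ that commutes with Lorentz transformations.

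Equation (13) singles out a third propagator, the one used in Refs. [9,12]:

$$
\Delta_0=\Delta_M+\tfrac12\sigma=\Delta_S-\tfrac12 . \tag{14}
$$

The first expression is Lorentz covariant and the second is $K$-invariant. To a functional $V$ we associate

$$
I_M=\mathcal T_{\sigma/2}V,\qquad I_S=\mathcal T_{-1/2}V . \tag{15}
$$

These relations are a functional form of the Ivanov-Zupnik representation [6]. We derive what we need from them, since it will also be applied to nonlocal functionals.

First, $I_S$ is the Schwarz-Sen interaction belonging to $I_M$. To see this, treat $E$ in (12) as independent and add $\int D\cdot(-\dot A-\nabla A_0-E)$. The field $A_0$ imposes $\mathrm{div}\,D=0$, so that $D=\rho A^2$. The stationary point in $E$ is $E=D-p$, with $p=\delta I_M/\delta E$. The result is (2) with interaction

$$
I_M[D-p,B]+\tfrac12\int d^4x\;p^2=\mathcal T_{-(1+\sigma)/2}\,I_M=I_S . \tag{16}
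$$

Second, $I_M$ is Lorentz invariant exactly when $V$ is, and $I_S$ is $K$-invariant exactly when $V$ is. This holds because the Lorentz group preserves $\sigma$ and $K$ preserves the unit matrix.

Third, define $G=(D,H)=F+\sigma I_M'[F]$. By (5) and (6), $V'[v]=\sigma(G-F)$ at $v=(F+G)/2$. The map $F\mapsto v$ is formally invertible. Hence the invariance of $V$ under a generator $\xi$ of $K$, namely $\langle V'[v],\xi v\rangle=0$, is equivalent to

$$
\big\langle\sigma(G-F),\ \xi\,(G+F)\big\rangle=0 . \tag{17}
$$

This is the Gaillard-Zumino identity [5]. For $\xi=J$ it reads $\int d^4x\,(D\cdot H-E\cdot B)=0$.

Accordingly, a *classical self-dual theory* will mean the pair (15) built from an $\hbar$-independent local interaction $V$ that is invariant under the Lorentz group and $K$. This covers every Lorentz invariant Lagrangian $\frac12(E^2-B^2)+\sum_{n\ge1}\lambda^n\mathcal L_n(F,\partial F,\dots)$ with polynomial $\mathcal L_n$ whose Schwarz-Sen action is $K$-invariant. Indeed, applying $\mathcal T_{-\sigma/2}$ for compactly supported $\phi$ gives an invariant density $\sum\lambda^n\mathcal V_n$, and we take $V=\sum\int g^n\mathcal V_n$.

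As a check on the signs, let $N=1$, $z=(\phi_e+i\phi_m)^2$ and $V=\frac18\int g|z|^2+O(g^3)$. Since $\mathcal T_CV=V+\frac12\langle V',CV'\rangle+\dots$, we get

$$
I_M=\int|z|^2\Big(\frac g8+\frac{g^2}{16}(E^2-B^2)+\dots\Big),\qquad
I_S=\int|z|^2\Big(\frac g8-\frac{g^2}{16}(D^2+B^2)+\dots\Big).
$$

These agree with the expansions of the Born-Infeld Lagrangian and Hamiltonian,

$$
\frac{1-\sqrt{1-g(E^2-B^2)-g^2(E\cdot B)^2}}{g},\qquad
\frac{\sqrt{1+g(D^2+B^2)+g^2(D\times B)^2}-1}{g}.
$$

It remains to renormalize the rules with propagator $\Delta_0$ while keeping both symmetries. We use the Epstein-Glaser existence theorem [16–18] in the following form.

> For finitely many free scalar fields and Feynman gauge vector potentials, there exist time-ordered products satisfying (R1)–(R4) with the ordinary Wightman functions and Feynman propagators. They can be chosen covariant under the Poincaré group and under any compact group of linear internal symmetries of the free action.

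The statement on symmetries is the subject of Appendix D of Ref. [17]. In the terminology of Ref. [18], (R3) is field independence together with translation covariance. Property (R4) follows from the axioms on the field equation and on $\hbar$-dependence, which fix a tree graph by removing its end vertices one at a time.

Introduce $2N$ auxiliary Feynman gauge potentials $a=(a^1,a^2)$, with field strengths $f^1,f^2$, and set

$$
\Phi(a)=\frac{f^1+Jf^2}{\sqrt2}. \tag{18}
$$

This combination goes back to Cabibbo and Ferrari, and covariant actions with additional decoupled fields are due to Sen and others [20]. Here the extra potentials serve only to define the subtractions.

Since $J\sigma J^T=-\sigma$, while $J$ preserves $w$ and $\Delta_0$, the two-point kernels of $\Phi$ are

$$
\tfrac12(w+JwJ^T)=w,\qquad \tfrac12(\Delta_M+J\Delta_MJ^T)=\Delta_0 . \tag{19}
$$

Moreover, the duality transformation $\Phi\to(\alpha+\beta J)\Phi$ is induced by

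$$
a^1\to\alpha a^1-\beta a^2,\qquad a^2\to\beta a^1+\alpha a^2 . \tag{20}
$$

This is an orthogonal rotation of the potentials, hence an internal symmetry to which the theorem applies. Let $\mathcal S_{\rm aux}$ be a scheme for $a$ that is covariant under the Poincaré group and (20). Treating $\phi$ as an external field, define

$$
\mathcal S_0(I)[\phi]=\mathcal S_{\rm aux}\big(I[\phi+\Phi(\cdot)]\big)\Big|_{a=0}. \tag{21}
$$

By the shift property in (R3), the right-hand side evaluated at a general $a$ equals $\mathcal S_0(I)[\phi+\Phi(a)]$. On functionals of $\phi+\Phi(a)$, the first equation in (19) identifies the auxiliary Wick product with $\star$. Hence (R1) and (R2) hold for $\mathcal S_0$.

The shift property of $\mathcal S_0$ is evident from (21). Expanding each vertex in powers of $\Phi$ gives the rest of (R3), with the distributions $t$ equal to auxiliary vacuum expectation values. The second equation in (19) gives (R4) for $\Delta_0$. Finally, $\Phi$ intertwines the actions of both groups. Thus *$\mathcal S_0$ is a scheme for $\Delta_0$ that commutes with Lorentz transformations and with $K$.*

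Schemes of the other two kinds also exist. Formula (21), with $N$ potentials and $\Phi=f$, turns any Lorentz covariant scheme for the ordinary Feynman gauge rules into a Maxwell scheme. The latter agrees with the original scheme whenever $\phi$ is the field strength of a potential. A Schwarz-Sen scheme is given by $I\mapsto\mathcal S_0(\mathcal T_{1/2}I)$. For it, (R1)–(R3) follow from the properties of $\mathcal T_C$ with constant $C$, and (R4) follows from (6) and (14).

## IV. Equivalence of the Nonlinear Maxwell and Schwarz-Sen Theories

Fix a classical self-dual theory, an arbitrary Maxwell scheme and an arbitrary Schwarz-Sen scheme. We prove that there are local interactions

$$
\hat I_M=I_M+O(\hbar),\qquad \hat I_S=I_S+O(\hbar), \tag{22}
$$

the first Lorentz invariant and the second invariant under rotations and $K$, with the following properties.

- **(A)** The two scattering operators are equal, unitary, Lorentz covariant and $K$-invariant.
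- **(B)** The generating functionals for the Coulomb gauge potentials $A$ and $A^1$ are equal.
- **(C)** The Schwarz-Sen Heisenberg fields are components of two Lorentz tensors, which obey Maxwell's equations and are mixed by $K$ as in the classical theory.
- **(D)** The one-particle irreducible action of the covariant theory satisfies the Gaillard-Zumino identity. Its Legendre transform (16) is the one-particle irreducible action of the Schwarz-Sen theory.

The counterterms in (22) depend only on field strengths, so they are gauge invariant.

We begin with (A). The series $\Sigma=\mathcal S_0(V)$ is causal and is invariant under both groups. By (10), there are unique local interactions such that

$$
\mathcal S_M(\hat I_M)=\Sigma=\mathcal S_S(\hat I_S). \tag{23}
$$

Each is invariant under the group with which its scheme commutes. The tree part of $\Sigma$ is $\mathcal T_{\Delta_0}V$, so (11) gives $\hat I_X|_{\hbar=0}=\mathcal T_{\Delta_0-\Delta_X}V$ for $X=M,S$. By (14) and (15) this equals $I_X$. We have established (22) and (A).

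Applying (10) and (11) to $\mathcal S_0$ also gives all solutions. A causal series with the given tree part has both symmetries if and only if it equals $\mathcal S_0(V+\hbar V_1)$ for a local interaction $V_1$ invariant under both groups, and $V_1$ is unique. Properties (B)–(D) will hold for each such series.

For $N=1$ and $K=U(1)$, (A) is helicity conservation. On a mode $e^{-i\omega t}$ of helicity $h$ we have $\rho=h\omega$, and the free equation gives $J=-ih$. The generator of $K$ is therefore the difference between the numbers of photons of the two helicities, which is the charge $Q$ of Ref. [4]. It commutes with the scattering operator for every $g$.

The covariant counterterms can also be found without the auxiliary potentials. Let $I=I_M+O(\hbar)$ be Lorentz invariant, and suppose that $\tilde\Sigma=\mathcal S_M(I)$ is $K$-invariant through order $n-1$. For $k\in K$, the transformed series $k\tilde\Sigma$ is causal and agrees with $\tilde\Sigma$ through that order. The two series also have the same tree part, $\mathcal T_{\Delta_0}V$. Hence, by (9),

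$$
C_n=\frac{\hbar}{i}\int_K dk\,\big(k\tilde\Sigma_n-\tilde\Sigma_n\big) \tag{24}
$$

is local, real and $O(\hbar)$. Here $dk$ is the normalized Haar measure, and the integrand lies in a finite-dimensional space. The term $C_n$ is Lorentz invariant because the two group actions commute. Adding it to $I$ replaces $\tilde\Sigma_n$ by its $K$-average, so the procedure can be iterated.

For Born-Infeld theory this says that, once the lower orders have been corrected, the helicity-violating part of the next order is a pure contact term. This is the cancellation conjectured at one loop in Ref. [14], obtained here in every helicity sector and at every loop order.

We turn to (B). A source term $\langle j,\phi\rangle$ is attached to a graph by single lines, which close no loops and need no subtraction. With this term the scattering operator of formulation $X$ is

$$
\Sigma_X(j)[\phi]=\exp\frac i\hbar\Big(\langle j,\phi\rangle+\tfrac12\langle j,\Delta_Xj\rangle\Big)\;\Sigma[\phi+\Delta_Xj], \tag{25}
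$$

and the generating functional is $W_X[j]=\Sigma_X(j)[0]/\Sigma[0]$.

The choice $j=(0,s)$ couples the transverse current $\rho s$ to $A$ in one theory and to $A^1$ in the other. For this choice $(1+\sigma)j=0$, so (13) gives $\Delta_Mj=\Delta_Sj$. Therefore

$$
W_M[(0,s)]=W_S[(0,s)] \tag{26}
$$

to all orders. For $V=0$ this is the equivalence of Ref. [4].

For (C), we use Bogoliubov's definition of the Heisenberg field,

$$
\phi_X=\frac\hbar i\,\Sigma^*\star\frac{\delta\Sigma_X(j)}{\delta j}\Big|_{j=0}.
$$

Let $\Delta_X^{\rm ret}$ denote $\Delta_X$ with $\Box_F^{-1}$ replaced by the retarded Green function. The scalar identity $-i\Box_F^{-1}(x)-D^+(-x)=-i\Box_{\rm ret}^{-1}(x)$, together with Wick's theorem for $\Sigma\star\phi$, gives

$$
\frac\hbar i\,\frac{\delta\Sigma_X(j)}{\delta j}\Big|_{j=0}
=\phi\,\Sigma+\frac\hbar i\,\Delta_X\Sigma'
=\Sigma\star\phi+\frac\hbar i\,\Delta_X^{\rm ret}\Sigma' .
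$$

It follows that

$$
\phi_X=\phi+\Delta_X^{\rm ret}\,\mathcal Y,\qquad \mathcal Y=\frac\hbar i\,\Sigma^*\star\Sigma' . \tag{27}
$$

By (R3), $\mathcal Y$ is the renormalized operator $\delta\hat I_X/\delta\phi$, whose components are the polarization and the magnetization. By (23), it is the same in both formulations.

Put $F=(E,B)=\phi_M$ and $G=(D,H)=F+\sigma\mathcal Y$. Lorentz invariance of $\Sigma$ makes both of them antisymmetric tensors. Equation (13) then gives

$$
\phi_S=F+\tfrac12(1+\sigma)\mathcal Y=(D,B),\qquad \phi_S-\mathcal Y=(E,H). \tag{28}
$$

On Fock space $\phi$ satisfies the free equations. Hence (3) and (27) imply the operator equations

$$
\dot D=\nabla\times H,\qquad \dot B=-\nabla\times E,\qquad \mathrm{div}\,D=\mathrm{div}\,B=0 . \tag{29}
$$

Since $\Sigma$ and $\Delta_S^{\rm ret}$ are $K$-invariant, both $(D,B)$ and $(E,H)$ transform with the matrix $k$. This proves (C).

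Finally we prove (D). Up to a constant, the connected generating functional is $\frac12\langle j,\Delta_Xj\rangle+U[\Delta_Xj]$. The mean field is $\bar\phi=\Delta_X(j+Y)$, with $Y=U'[\Delta_Xj]$. The free action at this field is $-\frac12\langle j+Y,\Delta_X(j+Y)\rangle$. Subtracting it from the Legendre transform in $j$ leaves

$$
U[\bar\phi-\Delta_XY]+\tfrac12\langle Y,\Delta_XY\rangle .
$$

By (5), the interaction part of the effective action is therefore

$$
\Gamma_X=\mathcal T_{-\Delta_X}U . \tag{30}
$$

The same formula defines $\Gamma_X$ for unconstrained field strengths on the external legs, as the Gaillard-Zumino identity requires.

Now let $\Gamma_0=\mathcal T_{-\Delta_0}U$. It is invariant under the Lorentz group and $K$, because $U$ and $\Delta_0$ are. Equations (6) and (14) give

$$
\Gamma_M=\mathcal T_{\sigma/2}\,\Gamma_0,\qquad \Gamma_S=\mathcal T_{-1/2}\,\Gamma_0 . \tag{31}
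$$

These are the relations (15), with $\Gamma_0$ in place of $V$. The derivations of (16) and (17) did not use locality. Hence $\Gamma_S$ is the Legendre transform of $\Gamma_M$, and (17) holds with $G=F+\sigma\Gamma_M'[F]$ for every generator of $K$. In particular, for $K=U(1)$, the full effective action $\Gamma=\frac12\int(E^2-B^2)+\Gamma_M$ satisfies

$$
\int d^4x\left(\frac{\delta\Gamma}{\delta E}\cdot\frac{\delta\Gamma}{\delta B}+E\cdot B\right)=0 \tag{32}
$$

at every loop order, nonlocal terms included. This ends the proof of (A)–(D).

Neutral scalars $\chi$ can be included if $K$ acts on them linearly and preserves their free action. One appends $\chi$ to $\phi$ and to the auxiliary fields, gives it the same Feynman propagator in $\Delta_M$, $\Delta_S$ and $\Delta_0$, and extends the constant matrices in (14) by zero. The proofs are unchanged, except that the left-hand side of (17) acquires the term $2\langle\delta\Gamma_M/\delta\chi,\xi\chi\rangle$. This covers the subgroup $SO(2)\subset SL(2,\mathbb R)$ of the flat-space axion-dilaton model [2,11], which acts linearly on the disc coordinate of the scalar manifold.

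## V. Conclusions

The quantum equivalence of the Schwarz-Sen and Maxwell formulations survives self-dual interactions to all loop orders. The two sets of Feynman rules have the same Wightman function, so causality confines their difference to local terms. A third set of rules, in which duality rotates auxiliary potentials, shows that these terms can be chosen to preserve Lorentz invariance and duality together.

Any helicity violation produced by a covariant renormalization of Born-Infeld theory is therefore removable, and (24) gives the counterterms. With them, the Gaillard-Zumino identity holds for the entire effective action.

The results are identities of formal power series in Minkowski space. They hold for every switching function $g$ and pass to the limit of constant coupling wherever that limit exists; we have not studied its existence. They do not cover theories without a weak-field expansion, charged matter, dynamical gravity, or the noncompact generators of $SL(2,\mathbb R)$, whose Ward identities our counterterms need not preserve.
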